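\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=23cm,totalwidth=15cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\s{\sigma}
\def\de{\delta}
\def\S{\Sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\<{\langle}
\def\>{\rangle}
\def\tr{\operatorname{tr}}
\def\Gl{\operatorname{Gl}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\spec{\operatorname{Spec}}

\title{Galois theory of linear differential equations\\ with several difference parameters}
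\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the difference Galois theory of linear differential equations of Di Vizio, Hardouin and Wibmer from one endomorphism to finitely many commuting endomorphisms. Over any base field of characteristic zero, a parameterized Picard-Vessiot extension exists after a transformally algebraic extension of the constants. It is unique after a further such extension and a passage to powers of the endomorphisms. Examples show that the growth of the new constants is optimal and that the powers cannot be bounded.
\end{abstract}

\section*{Introduction}

Many linear differential equations come with more than one difference operator. The hypergeometric equation has coefficients in $\C(a,b,c,x)$, and the contiguity relations of its solutions involve the three shifts of $a$, $b$ and $c$. The function $\log x$ satisfies one relation for $x\mapsto x^2$ and another for $x\mapsto x^3$. In both cases a differential field $(K,\de)$ carries an action of the free commutative monoid $\S$ on generators $\s_1,\ldots,\s_m$, and one wants a Galois group that governs the algebraic relations among all $\S$-transforms of the solutions of $\de(y)=Ay$.

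For $m=1$, such a theory is due to Di Vizio, Hardouin and Wibmer \cite{DHW}. It rests on two results from \cite{Wib12}. A $\s$-Picard-Vessiot extension exists after an algebraic extension of the constants $k=K^\de$ \cite[Prop.~1.12]{DHW}, and it is unique up to an extension of the constants and powers of $\s$ \cite[Thm.~1.16]{DHW}. The uniqueness statement was recently refined by Bachmayr and Wibmer \cite{BW}, again for $m=1$. The introduction of \cite{DHW} predicts that the Galois correspondence carries over to $m\geq2$, and singles out existence and uniqueness as the difficulty. Since then, the Tannakian formalism for several operators has been developed by Kamensky \cite{Kam} and by Ovchinnikov and Wibmer \cite{OW}, who again raise the problem of constructing the Picard-Vessiot rings. The groups have been studied by McGrath \cite{McG,McG2}. For operators of finite order acting on difference equations, see \cite{AOT}. To our knowledge, existence and uniqueness have remained open for $m\geq 2$.

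Two tools of the case $m=1$ are lost. Commuting endomorphisms of a field need not extend to commuting endomorphisms of its algebraic closure \cite{Ben}. Moreover, a nonzero finitely generated difference algebra need not have a periodic prime ideal, as the locally constant functions on an aperiodic subshift of $\Z^2$ show \cite{Ber}.

\medskip

Call $L$ a \emph{solution field} for $\de(y)=Ay$ if it is generated over $K$ by the $\S$-transforms of a fundamental solution matrix. It is a \emph{$\S$-Picard-Vessiot extension} if it has no new constants. Write $\S^l$ for the monoid generated by $\s_1^l,\ldots,\s_m^l$. Our main results hold for every $m\geq1$ and every $\de\S$-field $K$ of characteristic zero.

\begin{ithm}[Existence]\label{thmA}
Every equation $\de(y)=Ay$ over $K$ has a solution field $L$ whose field of constants $k'$ is finitely generated and $\S$-algebraic over $k$. Thus $L$ is a $\S$-Picard-Vessiot extension of $Kk'$. If $k$ is inversive, $k'|k$ can be chosen regular.
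\end{ithm}

\begin{ithm}[Uniqueness]\label{thmB}
Let $L_1$ and $L_2$ be solution fields for the same equation, with constants $k_1$ and $k_2$. For some $l\geq1$, they embed over $K$ into a $\de\S^l$-field $M$ such that $k'=M^\de$ is finitely generated and $\S^l$-algebraic over $k_1k_2$, and $M=L_1k'=L_2k'$.
\end{ithm}

Together with the Galois correspondence (Theorem \ref{thm:corr}), this gives the partial version of the basic theorems of \cite{DHW}. For $m=1$, that paper says more about $k'$: it is algebraic in the first theorem and, under a separability hypothesis, constrained in the second. We make no claim about constrainedness. For $m\geq2$, our statements are optimal in the following respects.

\begin{itemize}
\item Algebraic extensions of the constants do not suffice for existence, even for $k=\C$ and after passing to $\S^l$ (Example \ref{exa:heis}).
\item In a finitely generated $\S$-algebraic extension, the transforms of order at most $r$ of the generators have transcendence degree $O(r^{m-1})$ \cite[Section 4.2]{Lev}. The exponent $m-1$ cannot be lowered in either theorem (Proposition \ref{prop:growth}).
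\item No field of constants, however closed, guarantees both existence and uniqueness without extension of the constants (Proposition \ref{prop:nogo}).
\item The integer $l$ cannot be bounded in terms of $K$ and $A$ (Example \ref{exa:l}). For $m=1$ and $\s$-closed constants it can \cite{BW}.
\end{itemize}

Adjoining a generic fundamental matrix always yields a solution field, but in general its constants are $\S$-transcendental. To prove Theorem \ref{thmA} we cut them down by induction on $m$, using Cohn's prolongation of difference kernels \cite[Chapter 6]{Coh} and an irreducibility lemma in the spirit of Hilbert. Theorem \ref{thmB} follows from two results of independent interest. Any two finitely generated extensions of a partial difference field are compatible after passing to powers (Theorem \ref{thm:comp}). Every torsor under a partial difference algebraic group has a transformally algebraic periodic point (Theorem \ref{thm:torsor}). For $m=1$, see \cite{Wib12}. Both depend on a splitting theorem for profinite groups, which is a relative of the theorem of Kitchens and Schmidt on periodic points of group shifts \cite{KS}.

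Section \ref{sec:PV} proves Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:corr} records the Galois correspondence and Section \ref{sec:ex} contains the examples. The results that involve no derivation are proved in the appendix, which can be read first.

\section{$\S$-Picard-Vessiot extensions and $\S$-Picard-Vessiot rings}\label{sec:PV}

All fields have characteristic zero. We write $\Ga\simeq\Z^m$ for the group of fractions of $\S$. Notions defined for $\S$ are also used for $\S^l$ and for subgroups of $\Ga$. See Section \ref{sec:term} for the terminology from difference algebra.

A \emph{$\de\S$-field} is a field $K$ with a derivation $\de$, an action of $\S$ by endomorphisms, and elements $\hslash_\tau\in K^\times$ such that
\[\de\tau=\hslash_\tau\,\tau\de,\qquad \hslash_{\tau\tau'}=\hslash_\tau\,\tau(\hslash_{\tau'})\qquad(\tau,\tau'\in\S).\]
Algebras over $K$ are required to satisfy these rules with the same $\hslash_\tau$. The constants $k=K^\de$ form a $\S$-field. The inversive closure $K^*$ is a $\de\Ga$-field with $\de(\tau^{-1}a)=\tau^{-1}(\hslash_\tau^{-1}\de a)$, and its constants are $k^*$.

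For $A\in K^{n\times n}$ put $A_\tau=\hslash_\tau\tau(A)$. If $Y$ is a fundamental matrix for $A$, i.e., $Y$ is invertible and $\de(Y)=AY$, then $\tau(Y)$ is one for $A_\tau$.

\begin{defn}
A \emph{solution field} for $A$ is a $\de\S$-field $L=K\<Y\>_\S$, where $Y$ is a fundamental matrix for $A$. If $L^\de=k$, we call $L$ a \emph{$\S$-Picard-Vessiot extension} and $R=K\{Y,1/\det Y\}_\S$ its \emph{$\S$-Picard-Vessiot ring}. The \emph{generic} solution field is the one in which the entries of all the $\tau(Y)$ are algebraically independent over $K$.
\end{defn}

\subsection{First properties}

We use the following classical fact repeatedly:
\begin{equation}\label{LD}
\text{if $N\subset M$ are $\de$-fields, then $N$ and $M^\de$ are linearly disjoint over $N^\de$.}
\end{equation}
Moreover $N|N^\de$ is regular. For a field extension $C$ of $N^\de$, the fraction field $NC$ of $N\otimes_{N^\de}C$ has constants $C$.

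\begin{lemma}\label{lem:fg}
The constants of a solution field $L$ are finitely generated over $k$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:cited}(i), $KL^\de=KC$ for a finitely generated $\S$-field extension $C\subset L^\de$ of $k$. Taking constants gives $C=L^\de$.
\end{proof}

The next lemma and its proof are taken from \cite[Lemma 1.8, Prop.~2.5]{DHW}. The number of operators plays no role.

\begin{lemma}\label{lem:torsor}
Let $R_1,R_2$ be the rings of two $\S$-Picard-Vessiot extensions for $A$, with fundamental matrices $Y_1,Y_2$. Put $U=(R_1\otimes_KR_2)^\de$ and $Z=(Y_1\otimes1)^{-1}(1\otimes Y_2)$. Then $R_1$ and $R_2$ are $\de$-simple, $U=k\{Z,1/\det Z\}_\S$, and
\[R_1\otimes_KR_2=R_1\otimes_kU.\]
For every $k$-algebra $S$, the morphisms $U\to S$ correspond to the $\de$-isomorphisms $R_2\otimes_kS\to R_1\otimes_kS$ over $K\otimes_kS$. If $S$ is a $k$-$\S$-algebra, this correspondence respects $\S$-equivariance.
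\end{lemma}
\begin{proof}
The ring $R_i$ is the union of classical Picard-Vessiot rings for finite direct sums of the $A_\tau$, so it is $\de$-simple. The transforms of $Z$ are constant and, with the inverses of their determinants, generate $R_1\otimes_KR_2$ over $R_1$. A $\de$-simple ring is linearly disjoint from the constants of any $\de$-algebra over it \cite[Cor.~3.2]{AM}. This proves the two formulas. They identify $\Hom_k(U,S)$ with the set of $\de$-morphisms $R_2\otimes S\to R_1\otimes S$ over $K\otimes S$. Such a morphism is surjective, since it sends each $\tau(Y_2)$ into $\tau(Y_1)\Gl_n(S)$. It is injective, since a $\de$-ideal of $R_2\otimes S$ is generated by its intersection with $S$ \cite[Lemma 2.3]{DHW}.
\end{proof}

For $R_1=R_2=R$ we see that $k\{G\}=(R\otimes_KR)^\de$ is a finitely $\S$-generated Hopf algebra. It represents the \emph{$\S$-Galois group} $G$ of $L|K$, whose points in a $k$-$\S$-algebra $S$ are the $\de\S$-automorphisms of $R\otimes_kS$ over $K\otimes_kS$. In general, $\spec U$ is a torsor under the group of $R_1$.

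\subsection{Existence}

Let $\La$ be a free abelian group of finite rank, possibly trivial. For an extension $M|K$ of $\de\La$-fields, write $\tr_\La(M|K)$ for its $\La$-transcendence degree and put $c(M|K)=\tr_\La(M^\de|K^\de)$. Both are additive in towers.

\begin{lemma}\label{lem:rho}
Let $K$ be a $\de\La$-field and $N=K\<Y\>_\La$ a solution field for a matrix $B$. The number $\rho_K(B)=\tr_\La(N|K)-c(N|K)$ is nonnegative and does not depend on $N$. For every $\de\La$-field extension $M$ of $N$,
\[c(M|K)+\rho_K(B)\leq\tr_\La(M|K).\]
\end{lemma}
\begin{proof}
By \eqref{LD}, $\tr_\La(KM^\de|K)=c(M|K)$, and $N$ and $KM^\de$ are linearly disjoint over $KN^\de$. Hence
\[\tr_\La(N|K)-c(N|K)=\tr_\La(N|KN^\de)=\tr_\La(NM^\de|KM^\de).\]
This gives the inequalities. Now take $M=N\<g\>_\La$, where $g$ is a matrix of constant $\La$-indeterminates. Then $N_0=K\<Yg\>_\La$ is the generic solution field and $N_0M^\de=NM^\de$. So $N$ and $N_0$ give the same number.
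\end{proof}

We first treat inversive fields. The regularity in the next statement is what makes the induction work.

\begin{prop}\label{prop:exist}
Let $K$ be a $\de\Ga$-field, where $\Ga$ has rank $m\geq1$, and let $A\in K^{n\times n}$. There is a solution field $L=K\<Y\>_\Ga$ for $A$ such that $L|K$ is regular and $L^\de|k$ is $\Ga$-algebraic.
\end{prop}
\begin{proof}
We use induction on $m$. Write $\Ga=\La\times\<\s\>$. Inside the generic solution field $K\<X\>_\Ga$, consider the $\de\La$-fields
\[N_j=K\<X,\s X,\ldots,\s^{j-1}X\>_\La\qquad(j\geq0).\]
Put $c_j=c(N_j|K)$ and $d_j=\rho_{N_j}(A_{\s^j})=n^2-(c_{j+1}-c_j)$. Choose $w$ such that $d=d_w$ is minimal. Then
\begin{equation}\label{eq:lower}
\rho_K(A\oplus A_\s\oplus\cdots\oplus A_{\s^{j-1}})=jn^2-c_j=d_0+\cdots+d_{j-1}\geq jd.
\end{equation}
Since $\s$ is an automorphism of $K$, the field $\s(N_w)\subset N_{w+1}$ is a $\de\La$-extension of $K$ with $c(\s(N_w)|K)=c_w$.

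We claim that there are $\de\La$-fields $F\subset F'$, with $N_w\subset F$ and $N_{w+1}\subset F'$, and an embedding $\s\colon F\to F'$ with the following properties.
\begin{enumerate}
\item $\s$ extends $\s\colon N_w\to N_{w+1}$, commutes with $\La$ and satisfies $\de\s=\hslash_\s\s\de$.
\item $\tr_\La(F|K)<\infty$ and $\tr_\La(F'|F)\leq d$.
\item The kernel $(F,F',\s)$ is regular in the sense of Section \ref{sec:kernel}.
\end{enumerate}

\emph{The case $m=1$.} The field $N_{w+1}^\de$ has transcendence degree $e=n^2-d$ over both $N_w^\de$ and $\s(N_w)^\de$. As a field is never the union of two proper subfields, we can choose, one element at a time, a common transcendence basis $t=(t_1,\ldots,t_e)$. By \eqref{LD}, $t$ is algebraically independent over $N_w$ and over $\s(N_w)$. Let $q$ be a constant indeterminate. Put $F=N_w(t,q)$, $F'=N_{w+1}(q)$, $\s(q)=q$ and $\s(t-a)=q(t-a)$, where $a\in\Q^e$ is given by Lemma \ref{lem:hilbert}. Then (i)--(iii) hold.

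\emph{The case $m\geq2$.} By induction, $A_{\s^w}$ has a solution field $L'=N_w\<Y'\>_\La$ that is regular over $N_w$ and has $c(L'|N_w)=0$. By Lemma \ref{lem:rho}, $\tr_\La(L'|N_w)=d$. Let $g$ be an $n\times n$ matrix of constant $\La$-indeterminates, and put $F=N_w\<g\>_\La$ and $F'=L'\<g\>_\La$. Then (ii) holds. The entries of $Y'g$ are $\La$-independent over $L'$, so $\s^wX\mapsto Y'g$ embeds $N_{w+1}$ into $F'$ over $N_w$. We have
\[c(F'|K)\geq c_w+n^2=c(\s(N_w)|K)+n^2.\]
Hence $F'$ contains an $n\times n$ matrix $g'$ of constants that are $\La$-independent over $\s(N_w)^\de$, and so over $\s(N_w)$. Setting $\s(g)=g'$ gives (i). As $F'|F$ and $F|K$ are regular, (iii) holds.

\emph{Conclusion.} Let $F=F_0\subset F'=F_1\subset F_2\subset\cdots$ be the prolongations of the kernel. The field $F_{j+1}$ is the fraction field of $F_j\otimes_{\s,F_{j-1}}F_j$. We let $\La$ act diagonally and put
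\[\de(x\otimes y)=\de x\otimes y+\hslash_\s x\otimes\de y.\]
This is well defined because $\de\s=\hslash_\s\s\de$ on $F_{j-1}$. It makes $F_{j+1}$ a $\de\La$-field, since $\hslash_\s\s(\hslash_\lambda)=\hslash_\lambda\lambda(\hslash_\s)$ for $\lambda\in\La$. The embedding $\s\colon F_j\to F_{j+1}$ again commutes with $\La$ and satisfies $\de\s=\hslash_\s\s\de$.

Since $F_{j+1}$ is generated over $F_j$ by $\s^j(F')$, and $\s^j(F)\subset F_j$, we get $\tr_\La(F_j|K)\leq\tr_\La(F|K)+jd$. On the other hand, $F_j$ contains fundamental matrices for $A,\ldots,A_{\s^{j-1}}$. Lemma \ref{lem:rho} and \eqref{eq:lower} yield
\[c(F_j|K)\leq\tr_\La(F|K)\qquad\text{for all }j.\]
So the constants of $F_\infty=\bigcup F_j$ have finite $\La$-transcendence degree over $k$. For each constant $x$, the elements $x,\s x,\s^2x,\ldots$ are therefore $\La$-dependent over $k$. The inversive closure of $F_\infty$ is a $\de\Ga$-field that is regular over $K$ and has $\Ga$-algebraic constants. We take for $L$ its subfield $K\<X\>_\Ga$.
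\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{prop:exist} to $K^*$ and put $L=K\<Y\>_\S$. Its constants are $\Ga$-algebraic over $k^*$, hence $\S$-algebraic over $k$. They are finitely generated by Lemma \ref{lem:fg}. A constant of $L$ that is algebraic over $k$ lies in $K^*$ by regularity, hence in $k^*$. This gives the last assertion.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem:fg}, $k_1^*$ and $k_2^*$ are finitely generated $\Ga$-field extensions of $k^*$. By Theorem \ref{thm:comp}, they embed over $k^*$ into a $\Ga'$-field $k_3=k_1^*k_2^*$, for some $\Ga'\subset\Ga$ of finite index. The fields $L_1^*k_3$ and $L_2^*k_3$ are $\Ga'$-Picard-Vessiot extensions of $K_3=K^*k_3$ for $\bigoplus_\gamma A_\gamma$, where $\gamma$ runs through representatives of $\Ga/\Ga'$. Let $R_1,R_2$ be their rings and $U=(R_1\otimes_{K_3}R_2)^\de$.

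By Lemma \ref{lem:torsor}, $\spec U$ is a torsor under a $\Ga'$-algebraic group over $k_3$. Theorem \ref{thm:torsor} gives an integer $l$ with $\S^l\subset\Ga'$ and an equivariant morphism $U\to k_4$, where $k_4$ is an inversive $\S^l$-field that is $\S^l$-algebraic over $k_3$. It induces a $\de\S^l$-isomorphism $R_2\otimes_{k_3}k_4\simeq R_1\otimes_{k_3}k_4$. So $L_1$ and $L_2$ embed over $K$ into the $\de\S^l$-field $L_1^*k_4$, whose constants are $k_4$.

Let $M=L_1L_2$ and $k'=M^\de\subset k_4$. Then $k'$ is $\S^l$-algebraic over $k_1k_2$. It is finitely generated by Lemma \ref{lem:fg}, since $M$ is a solution field with respect to $\S^l$. Finally, for each $\tau\in\S$, the fundamental matrices for $A_\tau$ in $L_1$ and in $L_2$ differ by an element of $\Gl_n(k')$. Hence $M=L_1k'=L_2k'$.
\end{proof}

\section{The $\S$-Galois correspondence}\label{sec:corr}

As anticipated in \cite{DHW}, the proofs of Theorems 3.2 and 3.3 of that paper extend to several operators. We include the argument for completeness. A $\S$-closed subgroup is a subgroup defined by a $\S$-stable Hopf ideal.

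\begin{thm}\label{thm:corr}
Let $L|K$ be a $\S$-Picard-Vessiot extension with $\S$-Galois group $G$. Passing to the subgroup that fixes $M$ defines an inclusion reversing bijection from the intermediate $\de\S$-fields $M$ of $L|K$ onto the $\S$-closed subgroups $H$ of $G$. The extension $M|K$ is $\S$-Picard-Vessiot if and only if $H$ is normal, and then its group is $G/H$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:torsor}, $L|K$ is a Picard-Vessiot extension in the sense of Takeuchi, with ring $R$. By \cite[Thm.~2.6]{AMT}, the maps
\[M\mapsto k\{G\}\cap\ker(L\otimes_KL\to L\otimes_ML),\qquad I\mapsto\{a\in L\mid 1\otimes a-a\otimes1\in I\cdot(L\otimes_KL)\}\]
are inverse bijections between intermediate $\de$-fields and Hopf ideals. Both maps preserve stability under $\S$, which proves the first claim.

Suppose that $M|K$ is $\S$-Picard-Vessiot, with ring $R'$ and group $G'$. Then $RR'$ is another $\S$-Picard-Vessiot ring with fraction field $L$, so $R'\subset R$ by \cite[Lemma 1.11]{AMT}. The inclusion $(R'\otimes_KR')^\de\subset(R\otimes_KR)^\de$ defines a quotient map $G\to G'$. It is given by restriction to $R'$, so its kernel is $H$.

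Conversely, let $H$ be normal. By Theorem \ref{thm:cited}(i), $M$ is $\S$-generated by finitely many elements. They lie in a classical Picard-Vessiot extension $L_0\subset L$ generated by finitely many $\tau(Y)$. The field $M\cap L_0$ is the fixed field of the image of $H$ in the classical Galois group of $L_0|K$, and this image is normal. By \cite[Thm.~2.11]{AMT}, $M\cap L_0=K(Y')$ for a fundamental matrix $Y'$ of an equation over $K$. Hence $M=K\<Y'\>_\S$.
\end{proof}

\section{Optimality}\label{sec:ex}

In this section $m\geq2$. Operators whose action on a variable is not specified fix it.

\begin{exa}\label{exa:heis}
Let $K=\C(t,z)$, with $\de t=1$, $\de z=z$, $\s_1z=2z$ and $\s_2t=t+1$, and with $\S$ acting trivially on $\C=K^\de$. Suppose that $\de(y)=ty$ has a solution $y\neq0$ in a $\de\S^l$-field extension with constants $\C$. Then $\s_1^ly=uy$ and $\s_2^ly=vz^ly$ with $u,v\in\C^\times$. Hence $\s_1^l\s_2^ly=2^{l^2}\s_2^l\s_1^ly$, a contradiction. So \cite[Cor.~1.13]{DHW} has no analogue for $m\geq2$, even up to powers.
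\end{exa}

Call an element $c$ \emph{large} over $k$, with respect to $\S$, if for some $i$ its transforms under the monoid generated by the $\s_h$ with $h\neq i$ are algebraically independent over $k$. The transcendence degree of its transforms of order at most $r$ then grows at least like $r^{m-1}$.

\begin{lemma}\label{lem:large}
Let $k=\Q\<b_1,\ldots,b_s\>_\S$, where the $b_j$ are $\S$-independent. If $c_1,\ldots,c_m$ lie in a $\S$-field extension $k'$ of $k$ and $\sum_h(\s_h-1)c_h=b_1$, then some $c_h$ is large over $k$.
\end{lemma}
\begin{proof}
Let $D$ be the inversive closure of $k'$. The space $\Omega_{D/\Q}$ is a left module over the skew group ring $D[\Ga]$, and the $db_j$ are a basis of a free submodule $W$. The Ore domain $D[\Ga]$ embeds into the division ring $D((\Ga))$ of Malcev-Neumann series, which is an injective $D[\Ga]$-module. So there is a linear map $\phi\colon\Omega_{D/\Q}\to D((\Ga))$ with $\phi(db_1)=1$ and $\phi(W)\subset D[\Ga]$.

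Suppose that $c_h$ is not large. For each $i$, let $\Ga_i$ be the group generated by the $\s_j$ with $j\neq i$. There is a nonzero $\lambda_i\in D[\Ga_i]$ with $\lambda_i\,dc_h\in W$. Thus $\phi(dc_h)\in\lambda_i^{-1}D[\Ga]$. As $\lambda_i^{-1}$ is supported in $\Ga_i$, the exponent of $\s_i$ is bounded on the support of $\phi(dc_h)$. This holds for all $i$, so $\phi(dc_h)\in D[\Ga]$.

If no $c_h$ is large, we obtain $1\in\sum_h(\s_h-1)D[\Ga]$. This is impossible, because the additive map $\sum\gamma x_\gamma\mapsto\sum x_\gamma$ kills the right hand side.
\end{proof}

\begin{prop}\label{prop:growth}
Let $k=\Q\<b\>_\S$, where $b$ is a $\S$-indeterminate.
\begin{enumerate}
\item There is an equation over a $\de\S$-field with constants $k$ such that, for every $l$, every $\de\S^l$-field extension containing a fundamental matrix contains a constant that is large over $k$ with respect to $\S^l$.
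\item There is an equation over a $\de\S$-field with constants $k$ that has two $\S$-Picard-Vessiot extensions such that, for every $l$, every $\de\S^l$-field containing both contains such a constant.
\end{enumerate}
\end{prop}
\begin{proof}
Both equations are of the form $\de(y)=a$, viewed as a system of rank two, and all $\hslash_\tau$ are $1$. Put $\nu_h=1+\s_h+\cdots+\s_h^{l-1}$. Note that $k$ is generated by a finite $\S^l$-independent family containing $\nu_1\nu_2b$, and also by one containing $\nu_1b$.

(i) Let $u_1,u_2$ be constant $\S$-indeterminates and $z$ a $\de\S$-indeterminate over $\Q$. Let $K$ be the $\de\S$-field generated by $a=\de z$ and by $f_h=(\s_h-1)z-u_h$ for $h=1,2$. It contains the $\S$-transcendental constant
\[b=(\s_1-1)f_2-(\s_2-1)f_1=(\s_2-1)u_1-(\s_1-1)u_2.\]
For any function $g\colon\S\to\Q$, the substitution $\tau z\mapsto\tau z+g(\tau)$, $\tau u_h\mapsto\tau u_h+g(\s_h\tau)-g(\tau)$, which fixes the derivatives of the $\tau z$, is the identity on $K$. So $K^\de$ lies in the fixed field of these translations in $\Q\<u_1,u_2\>_\S$. This fixed field is generated by the invariant linear forms. A form $p_1u_1+p_2u_2$, with $p_h\in\Q[\S]$, is invariant exactly when $p_1(\s_1-1)+p_2(\s_2-1)=0$, that is, when it lies in $\Q[\S]b$. Hence $K^\de=k$.

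If $\de y=a$ in a $\de\S^l$-field extension, then $c_h=(\s_h^l-1)y-\nu_hf_h$ is constant, and
\[(\s_2^l-1)c_1-(\s_1^l-1)c_2=\nu_1\nu_2b.\]
Now apply Lemma \ref{lem:large} to $\S^l$.

(ii) Let $L_1$ be generated over $k$ by independent differential indeterminates $\tau y_1$, where $\tau$ is a monomial in $\s_2,\ldots,\s_m$, and put $\s_1y_1=y_1$. Define $L_2$ in the same way, but with $\s_1y_2=y_2+b$. Both have constants $k$. They are $\S$-Picard-Vessiot extensions of the $\de\S$-field $K$ generated over $k$ by $a=\de y_1=\de y_2$. In a common extension, $c=y_2-y_1$ is constant and $(\s_1^l-1)c=\nu_1b$. Lemma \ref{lem:large} applies again.
\end{proof}

The first half of the next proof uses the familiar obstruction to extending commuting operators to a square root; compare \cite{Ben}.

\begin{prop}\label{prop:nogo}
Let $k$ be any $\S$-field. There is a first order equation over a $\de\S$-field $K$ with $K^\de=k$ that either has no $\S$-Picard-Vessiot extension, or has two that are not even isomorphic as field extensions of $K$.
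\end{prop}
\begin{proof}
Suppose first that every element of $k$ is a square. Let $i^2=-1$ and $\s_2(i)=\epsilon i$, where $\epsilon=\pm1$. Take $K=k(x)$ with $\de=x\frac d{dx}$, $\s_1x=-x$ and $\s_2x=x^{-\epsilon}$, so that $\hslash_{\s_2}=-\epsilon$. A $\S$-Picard-Vessiot extension for $\de(y)=y/2$ would contain an element $y$ with $y^2=x$. Then $\s_1y=uy$ with $u=\pm i$, and $\s_2y=vy^{-\epsilon}$ with $v=\pm1$. This gives
\[\s_1\s_2y=vu^{-\epsilon}y^{-\epsilon}=-vu^{\epsilon}y^{-\epsilon}=-\s_2\s_1y,\]
a contradiction.

Suppose now that $c\in k$ is not a square. Let $K$ be generated over $k$ by a $\de\S$-indeterminate $x$. Let $L_c=K(y_\tau\mid\tau\in\S)$, where $y_\tau^2=\tau(cx)$ and $\tau'y_\tau=y_{\tau'\tau}$. This field is algebraic over $K$ and purely transcendental over $k$, so its constants are $k$. Thus $L_c$ is a $\S$-Picard-Vessiot extension for $\de(y)=\frac{\de x}{2x}y$. So is the field $L_1$ obtained by replacing $c$ with $1$. A field extension of $K$ that contains both contains $\sqrt c$, whereas $L_1$ does not.
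\end{proof}

\begin{exa}\label{exa:l}
For every $l\geq1$, adjoin to $\C$ indeterminates $\tau c_l$, where $\tau$ has all its exponents less than $l$. Make the resulting field $k$ a $\S$-field by $\s_1^lc_l=-c_l$, $\s_2^lc_l=1/c_l$ and $\s_h^lc_l=c_l$ for $h>2$. By the first computation in the last proof, no $\S^l$-field extension of $k$ contains $\sqrt{c_l}$. So the extensions $L_1$ and $L_{c_l}$ constructed there lie in no common $\S^l$-field over $K$. Neither $K$ nor the equation depends on $l$.
\end{exa}

\appendix
\section{Appendix: Partial difference fields and torsors}

\subsection{Terminology and two finiteness theorems}\label{sec:term}

Our reference is \cite{Lev}. We write $K\<\cdot\>_\S$ and $K\{\cdot\}_\S$ for the $\S$-field and the $\S$-algebra generated by a set. ``Finitely generated'' refers to generation under the operators, unless no operators are present. A family is \emph{$\S$-independent} over $K$ if its transforms are algebraically independent over $K$. An extension is \emph{$\S$-algebraic} if none of its elements is $\S$-independent.

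A $\S$-field is \emph{inversive} if the $\s_i$ are bijective, i.e., if it is a $\Ga$-field. Every $\S$-field $K$ has an inversive closure $K^*$, each element of which has a transform in $K$. An element is $\S$-algebraic over $K$ if and only if it is $\Ga$-algebraic over $K^*$. The $\Ga$-transcendence degree of an extension $L|K$ of $\Ga$-fields is the rank of $\Omega_{L/K}$ over the Ore domain $L[\Ga]$. It is therefore additive in towers, and its vanishing is unaffected by passing to a subgroup of finite index.

\begin{thm}\label{thm:cited}
\begin{enumerate}
\item {\rm(Evanovich \cite{Eva})} Every intermediate $\S$-field of a finitely generated extension of $\S$-fields is finitely generated.
\item {\rm(McGrath \cite{McG})} Every $\S$-stable Hopf subalgebra of a finitely generated $\S$-Hopf algebra over a $\S$-field is finitely generated.
\end{enumerate}
\end{thm}

Both statements also hold for $\Ga$. Indeed, a $\Ga$-stable subobject is generated under $\Ga$ by its intersection with the object $\S$-generated by the given generators.

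\subsection{Regular kernels}\label{sec:kernel}

Let $\s$ be an automorphism of a field $K$. A \emph{kernel} consists of field extensions $K\subset F\subset F'$ and an embedding $\s\colon F\to F'$ extending $\s$. Put $F_0=F$ and $F_1=F'$. Given $\s\colon F_{j-1}\to F_j$, form the ring $F_j\otimes_{\s,F_{j-1}}F_j$, in which $\s(x)\otimes1=1\otimes x$ for $x\in F_{j-1}$. It is a localization of $F_j\otimes_{\s^j,F}F'$. If it is a domain, let $F_{j+1}$ be its fraction field. We include $F_j$ as the first factor and extend $\s$ by $\s(y)=1\otimes y$.

We call the kernel \emph{regular} if all the prolongations $F_j$ exist and are regular over $K$. This is clearly so if $F'|F$ and $F|K$ are regular.

\begin{lemma}\label{lem:hilbert}
Let $T|S$ and $S|K$ be finitely generated regular field extensions, and let $\s\colon S\to T$ extend $\s$. Let $t\in T^e$ be algebraically independent over $S$ and over $\s(S)$, and let $q$ be an indeterminate. For some $a\in\Q^e$, the kernel
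\[F=S(t,q)\subset F'=T(q),\qquad\s(q)=q,\quad\s(t-a)=q(t-a)\]
is regular.
\end{lemma}
\begin{proof}
For $K$-varieties and their morphisms, a subscript $i$ denotes base change along $\s^i$. Choose varieties $U$ and $V$ with function fields $T$ and $S$, such that the inclusion, $\s$ and $t$ define morphisms $\alpha\colon U\to V$, $\beta\colon U\to V_1$ and $t\colon U\to\A^e$. The maps $(\alpha,t)$ and $(\beta,t)$ are dominant, so after shrinking $U$ they are smooth. The open set $t(U)$ contains a point $a\in\Q^e$, and we replace $t$ by $t-a$. Then $W=t^{-1}(0)$ is nonempty and smooth over $V$ and over $V_1$.

Put $P_0=V\times\A^e\times\A^1$. For $j\geq1$, let $P_j\subset U_0\times\cdots\times U_{j-1}\times\A^e\times\A^1$ be the scheme of points $(u_0,\ldots,u_{j-1},s,p)$ with
\[\beta_i(u_i)=\alpha_{i+1}(u_{i+1})\quad(i<j-1),\qquad t_i(u_i)=p^{j-i}s\quad(i<j).\]
The map $(\beta_{j-1}(u_{j-1}),s,p)\colon P_j\to V_j\times\A^e\times\A^1$ is a composite of base changes of the $(\beta_i,t_i)$, hence smooth. In particular, the open set $P_j'$ where $p\neq0$ is dense. We have
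\[P'_{j+1}\simeq P'_j\times_{V_j\times\A^e}U_j,\]
where the coordinate $s$ of $P_j$ is $p$ times that of $P_{j+1}$. Both factors are smooth over $V_j\times\A^e$. On generic points, with $q=1/p$, this is the recursion that defines $F_{j+1}$. It therefore suffices to prove that every $P_j$ is geometrically irreducible.

Assume this for $j$ and extend scalars to $\overline K$. Put $B=\overline K(V_j)(s)$, and let $\Omega$ be an algebraic closure of $\overline K(V_j)$. The product $W_0\times_{V_1}\cdots\times_{V_{j-1}}W_{j-1}$ is smooth over $V_j$. It is nonempty, because nonempty open subsets of $V_i$ meet. So it has an $\Omega$-point above the generic point of $V_j$. Taking $p=0$, we obtain an $\Omega(s)$-point of the generic fibre of $P_j\to V_j\times\A^e$.

This fibre is smooth and irreducible, hence normal. So the relative algebraic closure $B'$ of $B$ in $\overline K(P_j)$ consists of regular functions on it, and evaluation embeds $B'$ into $\Omega(s)$. Now
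\[\Omega(s)\otimes_B\overline K(U_j)=\Omega\otimes_{\overline K(V_j)}\overline K(U_j)\]
is a domain, as $T|S$ is regular. Hence so is $B'\otimes_B\overline K(U_j)$. Since $\overline K(P_j)|B'$ is regular, $\overline K(P_j)\otimes_B\overline K(U_j)$ is a domain as well. By smoothness, the minimal primes of this ring correspond to the components of $P'_{j+1}$.
\end{proof}

\subsection{Expansive extensions}

Consider a group extension $1\to P\to E\to\Ga\to1$, where $P$ is profinite and $E$ acts on it by continuous automorphisms. For $U$ normal in $P$, let $\gamma U$ be its conjugate under a lift of $\gamma$. We call $E$ \emph{expansive of width at most $c$} if $P$ has open normal subgroups $U_1,\ldots,U_r$ of index at most $c$ with $\bigcap_{\gamma,i}\gamma U_i=1$. Suppose that $E'\subset E$ has image of finite index in $\Ga$ and that $P'=E'\cap P$ is closed. Then $E'$ is expansive, of width at most $\max_{\gamma,i}[P':P'\cap\gamma U_i]$.

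A \emph{virtual section} is a homomorphic section over a subgroup of finite index of $\Ga$. The abelian case of the next proposition is a variant of the goodness of $\Z^m$ in the sense of Serre. The use of Sylow subgroups follows Springer \cite{Spr}.

\begin{prop}\label{prop:split}
Let $E$ be expansive.
\begin{enumerate}
\item $E$ has a virtual section.
\item Any two virtual sections become conjugate under $P$ on a subgroup of finite index.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P_1\subset P$ be closed and normal in $E$. Suppose that (i) and (ii) hold for $E/P_1$, and for all $E'\subset E$ with image of finite index and $E'\cap P=P_1$. Then they hold for $E$: we first choose or compare sections modulo $P_1$, and then work in the preimage $E'$ of the resulting section.

We argue by induction on the width $c$, the case $c=1$ being trivial. Discard those $U_i$ that equal $P$, and choose maximal proper normal subgroups $V_i\supset U_i$ of $P$. For $P_1=\bigcap\gamma V_i$, the groups $E'$ have width less than $c$. So we may assume that all $P/U_i$ are simple. Next, let $P_1$ be the intersection of those $\gamma U_i$ that have nonabelian quotient. It is abelian of squarefree exponent. This leaves two cases.

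\emph{$P$ is abelian of squarefree exponent.} We must show that each class in $H^1(\Ga',P)$ or $H^2(\Ga',P)$, with $\Ga'$ of finite index, dies on a smaller subgroup of finite index. We may assume that $P$ has prime exponent $p$. By expansiveness, the dual $M$ of $P$ is a finitely generated module over the Noetherian ring $\F_p[\Ga]$. Shapiro's lemma gives
\[\varinjlim_{\Ga'}H^i(\Ga',P)=\varinjlim_{\Ga'}\Ext^i_{\F_p[\Ga]}(M,\F_p^{\Ga/\Ga'})=\Ext^i_{\F_p[\Ga]}(M,\mathcal C),\]
where $\mathcal C$ is the module of periodic functions $\Ga\to\F_p$. So it suffices to show that $\mathcal C$ is injective.

Let $f\colon I\to\mathcal C$ be a homomorphism from an ideal, and put $J_N=(\s_1^N-1,\ldots,\s_m^N-1)$. Since $I$ is finitely generated, some $J_N$ kills $f(I)$. By the Artin-Rees lemma, $I\cap J_N^{p^a}\subset J_NI$ for large $a$. Also $J_{N'}\subset J_N^{p^a}$ for $N'=Np^a$. So $f$ factors through an ideal of the self-injective ring $\F_p[\Ga]/J_{N'}$. Its values lie in the functions of period $N'$, which form a free module of rank one over this ring. Hence $f$ extends to $\F_p[\Ga]$, and Baer's criterion applies.

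\emph{All $P/U_i$ are nonabelian simple.} Let $\mathcal V$ be the set of distinct subgroups $\gamma U_i$. By Goursat's lemma and compactness, $P=\prod_{V\in\mathcal V}P/V$.

For (i), choose in each $P/V$ a Sylow subgroup for the least prime dividing its order, and let $Q$ be their product. Every $E$-conjugate of $Q$ is a $P$-conjugate, so the normalizer $E'$ of $Q$ in $E$ maps onto $\Ga$. The image of $E'\cap P$ in each $P/V$ is a proper subgroup. Thus $E'$ has width less than $c$, and it has a virtual section by induction.

For (ii), we may assume that the two sections $s_1,s_2$ are defined on $\Ga$. We need a point with finite orbit for the action $\gamma\cdot x=s_2(\gamma)xs_1(\gamma)^{-1}$ on the set $P$. This action induces bijections $P/V\to P/\gamma V$, and $\mathcal V$ has finitely many orbits. Let $\La_V$ be the stabilizer of $V$, and let $\La_V^0$ be the kernel of its action on the finite set $P/V$. Both depend only on the orbit of $V$. Each $\Ga/\La^0_V$ has a torsion-free subgroup of finite index. So some $\Ga'$ of finite index satisfies $\Ga'\cap\La_V\subset\La_V^0$ for all $V$. Choose a point of $P/V$ for one $V$ in each $\Ga'$-orbit, and transport it by $\Ga'$. The result is a point of $P$ fixed by $\Ga'$.
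\end{proof}

\begin{cor}\label{cor:periodic}
If $P\rtimes\Ga$ is expansive and acts on a set $X$ on which $P$ is simply transitive, then $\Ga$ has a finite orbit in $X$.
\end{cor}
\begin{proof}
The stabilizer of a point is a section. Compare it with the section $\Ga$ by (ii).
\end{proof}

\subsection{Compatibility}\label{sec:comp}

Let $k$ be a $\Ga$-field and $k_0\subset\overline k$ a finite Galois extension. Let $\widetilde k$ be generated by the images of $k_0$ under all automorphisms of $\overline k$ that extend an element of $\Ga$. Consider the group $E$ of pairs $(\gamma,e)$, where $e$ is an automorphism of $\widetilde k$ extending $\gamma\in\Ga$. It is an extension of $\Ga$ by $\Gal(\widetilde k|k)$, and the subgroup $\Gal(\widetilde k|k_0)$ shows that it is expansive. Proposition \ref{prop:split}(i) gives the following.

\begin{lemma}\label{lem:lift}
The action of some subgroup of finite index of $\Ga$ extends to $\widetilde k$.\qed
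\end{lemma}

\begin{thm}\label{thm:comp}
Any two finitely generated $\Ga$-field extensions $k_1,k_2$ of $k$ embed over $k$ into a common $\Ga'$-field, for some subgroup $\Ga'$ of finite index.
\end{thm}
\begin{proof}
Let $a_i$ be the relative algebraic closure of $k$ in $k_i$, embedded into $\overline k$. It is finitely generated by Theorem \ref{thm:cited}(i). If $k_0$ contains generators of $a_1$ and $a_2$, then $a_1,a_2\subset\widetilde k$. Let $E_i\subset E$ consist of the pairs $(\gamma,e)$ such that $e$ extends the action of $\gamma$ on $a_i$. It maps onto $\Ga$ with kernel $\Gal(\widetilde k|a_i)$, so it has a virtual section $s_i$. By Proposition \ref{prop:split}(ii), $s_2=gs_1g^{-1}$ on some $\Ga'$ of finite index, with $g\in\Gal(\widetilde k|k)$.

Let $\Ga'$ act on $\widetilde k$ through $s_2$. Then $g\colon a_1\to\widetilde k$ and the inclusion $a_2\to\widetilde k$ are equivariant. Since $k_i|a_i$ is regular, the $\Ga'$-ring $k_1\otimes_{a_1}\widetilde k\otimes_{a_2}k_2$ is a domain. Its fraction field is the required field.
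\end{proof}

\subsection{Torsors}

A \emph{$\Ga$-algebraic group} over a $\Ga$-field $k$ is an affine group scheme $G$ with a semilinear action of $\Ga$ on the Hopf algebra $k[G]$, such that $k[G]$ is generated by the transforms of a Hopf subalgebra $k[H]$ of finite type. We call the quotient $H$ of $G$ an \emph{alphabet}. So $G$ is a closed subgroup of $\prod_{\gamma\in\Ga}\gamma H$, where $\gamma H=\spec\gamma(k[H])$.

A \emph{$\Ga$-torsor} is a $G$-torsor $X$ with a compatible semilinear action of $\Ga$ on $k[X]$. A \emph{periodic point} of $X$ is a $\Ga'$-equivariant $k$-morphism $k[X]\to k'$, where $\Ga'$ has finite index and $k'$ is a $\Ga'$-field extension of $k$. We call it \emph{small} if $k'|k$ is $\Ga'$-algebraic.

\begin{lemma}\label{lem:point}
Every $\Ga$-torsor $X$ has a periodic point.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:cited}(ii), the group $\pi_0(G)=G/G^\circ$ is $\Ga$-algebraic. It has a finite \'etale alphabet $\Phi$. Let $X_0$ and $X_\Phi$ be the induced torsors under $\pi_0(G)$ and $\Phi$. The transforms of $k[X_\Phi]$ generate $k[X_0]$. Choose $k_0$ splitting the finite \'etale scheme $X_\Phi$. Then $X_0$ and $\pi_0(G)$ split over $\widetilde k$, and the profinite group $P=\pi_0(G)(\widetilde k)$ is simply transitive on $X_0(\widetilde k)$.

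By Lemma \ref{lem:lift}, some $\Ga'$ of finite index acts on $\widetilde k$, hence on $P$ and on $X_0(\widetilde k)$. The kernels of the maps $P\to(\gamma\Phi)(\widetilde k)$, for $\gamma$ in a set of representatives of $\Ga/\Ga'$, show that $P\rtimes\Ga'$ is expansive. By Corollary \ref{cor:periodic}, some $x\in X_0(\widetilde k)$ is fixed by a subgroup $\Ga''$ of finite index. The fibre of $X$ over $x$ is a torsor under a connected group, so it is integral. Its function field is a $\Ga''$-field, and its generic point is the required point.
\end{proof}

The last proof uses a d\'evissage of the kind employed for $m=1$ in \cite{BW}. The subgroup $N$ in it is an analogue of the growth group of \cite{Wib22}.

\begin{thm}\label{thm:torsor}
Every $\Ga$-torsor under a $\Ga$-algebraic group $G$ has a small periodic point.
\end{thm}
\begin{proof}
Call $G$ \emph{good} if, for every $\Ga'$ of finite index and every $\Ga'$-field extension $k'$ of $k$, every $\Ga'$-torsor $X$ under $G_{k'}$ has a periodic point that is small over $k'$. If $G_1$ is a normal $\Ga$-stable closed subgroup, and $G_1$ and $G/G_1$ are good, then so is $G$: take a point of $X/G_1$ and then a point of the fibre above it. We show that every $G$ is good, by induction on the dimension of an alphabet $H$.

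Order $\Ga$ lexicographically. For a finite set $B\subset\Ga$, let $G_B$ be the image of $G$ in $\prod_{\gamma\in B}\gamma H$. Let $N_B$ be the image in $H$ of the kernel of $G\to G_B$. It is normal in $H$ and decreases as $B$ grows. Among the $N_B$ with $B\subset\{\gamma<1\}$ there is thus a least one, $N=N_{B_0}$. Adding the elements of any finite set $B$ in increasing order, we find
\begin{equation}\label{eq:dim}
|B|\dim N\ \leq\ \dim G_B\ \leq\ |B|\dim N+\#\{\gamma\in B\mid\gamma B_0\not\subset B\}\cdot\dim H.
\end{equation}

\emph{The case $\dim N=0$.} For a cube $B$ of side $r$, \eqref{eq:dim} gives $\dim G_B=O(r^{m-1})$. Any $f\in k'[X]$ is a function on the torsor induced along some $G\to G_{B_1}$. Its transforms under $\Ga'\cap B$ are then functions on a torsor under $G_{BB_1}$, which has dimension $O(r^{m-1})$. The number of elements of $\Ga'\cap B$ grows like $r^m$. So the image of $f$ at any periodic point is transformally algebraic over $k'$. Lemma \ref{lem:point} now shows that $G$ is good. This covers $\dim H=0$.

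\emph{The case $\dim N=\dim H>0$.} By \eqref{eq:dim}, each $G_B$ contains $\prod_{\gamma\in B}\gamma H^\circ$. So $G$ contains $G_1=\prod_{\gamma\in\Ga}\gamma H^\circ$. The quotient $G/G_1$ has a finite alphabet and is good. A $\Ga'$-torsor under $(G_1)_{k'}$ is a product of torsors $X_\gamma$ under the $\gamma H^\circ$, and $\Ga'$ permutes the factors freely. Choose a finite Galois extension $k_0$ of $k'$ over which $X_\gamma$ has a point, for $\gamma$ in a set of representatives of $\Ga/\Ga'$. Form $\widetilde{k'}$ as in Section \ref{sec:comp}. Then every $X_\gamma$ has a point over $\widetilde{k'}$, and by Lemma \ref{lem:lift} some $\Ga''$ of finite index acts on this field. Choose a point of one $X_\gamma$ in each $\Ga''$-orbit and transport it by $\Ga''$. This gives a periodic point that is algebraic over $k'$. So $G_1$ is good, and hence so is $G$.

\emph{The case $0<\dim N<\dim H$.} Let $G_1$ be the kernel of $G\to\prod_\gamma\gamma(H/N)$. Then $G/G_1$ has the alphabet $H/N$, and $G_1$ has an alphabet contained in $N$. Both groups are good by induction.
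\end{proof}

\end{document}
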